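\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\bx}{\mathtt{box}}
\newcommand{\head}{\mathtt{head}}
\newcommand{\tail}{\mathtt{tail}}

\title{On the Approximability of KL $k$-Means\\ in FPT Time and in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the KL $k$-means problem, $n$ probability distributions on $d$ outcomes are to be split into $k$ clusters so as to minimize their total Kullback--Leibler divergence from the cluster centroids. Approximation schemes for fixed $k$ have been known since 2008 when the ratio between any two entries of the input is bounded \cite{ABS}. For unrestricted inputs, the best ratio we are aware of is $O(\log n)$ \cite{CM}, even when $k=2$.

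We give a $(1+\epsilon)$-approximation for unrestricted inputs that runs in time $2^{k^{O(1/\epsilon)}}\cdot n^{1+o(1)}d$, which is fixed-parameter tractable (FPT) in $k$ and $\epsilon$. We also prove two lower bounds. When $k$ is part of the input, no polynomial-time algorithm achieves any constant ratio unless $\mathrm{P}=\mathrm{NP}$; earlier work established APX-hardness. For every fixed $k\ge 3$, the doubly exponential dependence on $1/\epsilon$ is necessary under the Exponential Time Hypothesis.

The algorithm follows the framework of Dai, Li and Peng \cite{DLP}, which starts from a solution with too many centers, samples representatives from it, and guesses a pivot and a radius for each cluster. Our radius is a vector, with one entry per outcome. It tells the algorithm where a centroid can have mass that the samples have missed.
\end{abstract}

\section{Introduction}

In the \emph{KL $k$-means} problem, the input is a multiset $X$ of $n$ probability distributions on $d$ outcomes and an integer $k$. The task is to find distributions $q_1,\dots,q_k$ that minimize $\sum_{x\in X}\min_{c} D(x\|q_c)$, where $D(x\|q)=\sum_i x_i\ln(x_i/q_i)$ is the Kullback--Leibler divergence. The best center of a cluster is its centroid, so a solution may also be described as a partition of $X$.

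The problem is also called information-theoretic or distributional clustering \cite{PTL,DMK}, and it is a central case of clustering with Bregman divergences \cite{BMDG}. If the points carry weights, then up to scaling the objective is the mutual information lost by quantizing the output of a channel to $k$ symbols \cite{KY}. It also differs by an additive constant from the entropy impurity of a $k$-way split in a decision tree \cite{CLM}.

The divergence is asymmetric, violates the triangle inequality, and can be infinite. Chaudhuri and McGregor \cite{CM} compared it with the squared Hellinger distance and obtained a polynomial-time $O(\log n)$-approximation. Cicalese and Laber \cite{CL} proved that the problem is APX-hard. These results leave open whether a constant ratio is achievable, as it is for Euclidean $k$-means.

When $k$ is small, Euclidean $k$-means has a $(1+\epsilon)$-approximation in time $2^{\poly(k/\epsilon)}nd$ \cite{KSS}. Ackermann, Bl\"omer and Sohler \cite{ABS} extended this scheme to the KL divergence, assuming that all entries of the input lie in an interval $[a,b]$ with $a>0$. On such a domain the divergence is within a factor $b/a$ of a multiple of the squared Euclidean distance, and the running time is exponential in $b/a$. The later schemes and coresets of \cite{AB,LBK} make the same kind of assumption. A single zero entry violates it, and zero entries are typical of data such as word frequencies. Without the assumption and with $d$ unbounded, we know of no earlier polynomial-time constant-factor approximation even for $k=2$.

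Recently, Dai, Li and Peng \cite{DLP} gave a framework for approximating metric clustering problems in \emph{FPT time}, that is, in time $g(k,\epsilon)$ times a polynomial in the input size. It computes a solution $S$ with more than $k$ centers, samples representatives according to $S$, and guesses a pivot and a radius for each optimum cluster. They used it for capacitated and top-$\ell$ norm objectives. We carry it over to a divergence that is not a metric.

\subsection{Our Results}

Our main result is an approximation scheme that makes no assumption on the input.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $\epsilon\in(0,1]$, there is a randomized $(1+\epsilon)$-approximation algorithm for KL $k$-means with running time $2^{k^{O(1/\epsilon)}}\cdot n^{1+o(1)}d$. If the points have positive integer weights of total $W$, the running time is $2^{k^{O(1/\epsilon)}}\cdot(\log_2 W+3)^{O(k^2)}\cdot nd$.
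\end{theorem}

For fixed $\epsilon$, the unweighted algorithm takes almost linear time whenever $k=(\log n)^{o(1)}$. The weighted algorithm takes polynomial time for fixed $k$ and $\epsilon$, even if the weights are written in binary.

The \emph{entropy impurity} of a partition is the sum, over its clusters, of the weight of the cluster times the entropy of its centroid. It equals the KL cost plus the weighted sum of the entropies of the points. The latter term is non-negative and does not depend on the partition, which gives the following.

\begin{corollary}
The algorithm of Theorem~\ref{thm:main} is a $(1+\epsilon)$-approximation for finding a $k$-way partition of minimum entropy impurity.
\end{corollary}

The polynomial-time ratios previously known for this objective are $3$ for $k=2$ \cite{LMP} and $O(\log^2\min\{k,d\})$ in general \cite{CLM}. Our algorithm also allows upper bounds on cluster sizes.

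\begin{theorem}\label{thm:cap}
Capacitated KL $k$-means has a randomized $(1+\epsilon)$-approximation algorithm with running time $2^{(k/\epsilon)^{O(1/\epsilon)}}\cdot\poly(n,d)$.
\end{theorem}

We then show that a superpolynomial dependence on $k$ is needed for any constant ratio. This answers the question left open by \cite{CM,CL}.

\begin{theorem}\label{thm:hard}
For every constant $\alpha\ge1$, KL $k$-means has no polynomial-time $\alpha$-approximation algorithm unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

Finally, for fixed $k$ the running time in Theorem~\ref{thm:main} depends on $\epsilon$ as $2^{2^{O(1/\epsilon)}}$. This is one exponential more than in the Euclidean case and the bounded-ratio case, and it is tight.

\begin{theorem}\label{thm:eth}
Fix $k\ge3$. Under the (randomized) Exponential Time Hypothesis, no (randomized) algorithm computes a $(1+\epsilon)$-approximation for KL $k$-means, for all $\epsilon>0$, in time $2^{2^{o(1/\epsilon)}}\cdot\poly(n,d)$.
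\end{theorem}

Both lower bounds hold for unweighted inputs. We do not determine the polynomial-time ratio between $\omega(1)$ and $O(\log n)$, or the best dependence on $k$ in Theorem~\ref{thm:main}.

\subsection{Our Techniques}

\paragraph{Overview of the FPT Time $(1+\epsilon)$-Approximation}
Euclidean schemes rely on the fact that the mean of a few random points of a cluster is a nearly optimal center \cite{IKI}. This fails for the KL divergence. If the cluster consists of distinct unit vectors, then the mean of any proper subset has infinite cost. The classical remedy in density estimation is to \emph{smooth} the estimate by adding a little of a reference distribution (see, e.g., \cite{YB}). With the uniform reference, however, the loss grows with $\log d$. We need a reference that is adapted to a cluster we do not know.

The framework of \cite{DLP} supplies one. We compute a set $S$ of $O(k)$ centers for the squared Hellinger distance, and record its cost separately in each coordinate. For each optimum cluster we guess a pivot $p\in S$ and, roughly, how much weight the cluster takes from each cluster of $S$. These data give a \emph{radius vector} $r\in\R^d_{\ge0}$ such that the centroid $\mu$ satisfies $(\sqrt{\mu_i}-\sqrt{p_i})^2\le r_i$ in every coordinate $i$. The ball around a pivot in \cite{DLP} thus becomes a box. The weight of the cluster times $|r|_1$ is $O(\opt)$, so we can afford to smooth by $\gamma r$ with $\gamma=\Theta(\epsilon/k)$. Each unit of mass missing from our estimate then costs $O(\log(k/\epsilon))$, independently of $n$ and $d$.

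It remains to make the missing mass small. We cut each point at the threshold $\Theta(e^{L})(p+r)$ into a \emph{head} and a \emph{tail}. Heads have bounded variance, so their mean can be estimated from $e^L\poly(k/\epsilon)$ representatives. As in \cite{DLP}, points that are expensive in $S$ are reached by sampling in proportion to cost, and centers of $S$ stand in for the others. We use the point-by-point form of this argument due to Bhattacharya, Jaiswal and Kumar \cite{BJK}.

Tails cannot be estimated from so few samples. But the optimum itself pays at least $L$ for each unit of tail mass, so the total tail mass is at most $\opt/L$. Taking $L=\Theta(\epsilon^{-1}\log(k/\epsilon))$ therefore gives a scheme. A second round of smoothing lowers this to $L=\Theta(\epsilon^{-1}\log k)$, which is what matches Theorem~\ref{thm:eth}.

\paragraph{Overview of the Lower Bounds}
Suppose a point has a coordinate that no other point uses. Its cost in that coordinate grows with the logarithm of the weight of its cluster, so it prefers light clusters. We use this effect to build a switch from three nearly equal points of very different weights, which share two clusters. The middle point can stay with the light point cheaply, or move to the heavy point for a price. Only after the move is the light cluster useful to other points. This encodes Dominating Set and proves Theorem~\ref{thm:hard}.

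For Theorem~\ref{thm:eth}, the points are the vertices of a graph with $N$ edges, and the coordinates are its edges. The cost of a partition is a fixed term of order $N\log N$ plus a constant times the number of cut edges. Precision $\epsilon=\Theta(1/\log N)$ is then enough to solve a hard gap version of Multiway Cut.

\subsection{Other Related Work}

For $d=2$, Kurkoski and Yagi \cite{KY} solve the weighted problem exactly by dynamic programming. Ackermann, Bl\"omer and Scholz \cite{ABSch} study the hardness of clustering under general Bregman divergences. Chaudhuri and McGregor \cite{CM} also consider the $k$-center objective, which we do not treat. For Euclidean $k$-means, schemes that work for an arbitrary target partition, and hence under size constraints, are due to Ding and Xu \cite{DX} and to \cite{BJK}. We derive Theorem~\ref{thm:cap} in the same way.

\paragraph{Organization}
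Section~\ref{sec:prelim} collects definitions and basic inequalities. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:eth} proves Theorem~\ref{thm:eth}. The appendices contain the proofs of the basic inequalities and of Theorem~\ref{thm:cap}.

\section{Preliminaries}\label{sec:prelim}

All vectors are non-negative. Inequalities, minima, square roots and the positive part $(\cdot)^+$ are applied coordinatewise, and $|a|_1=\sum_i a_i$. In the running times of our algorithms, an arithmetic operation, a square root or a logarithm counts as one step. Randomized algorithms succeed with probability at least $2/3$.

\subsection{Divergences}

We extend the divergence to all $a,b\in\R^d_{\ge0}$ in the standard way:
\[
D(a\|b):=\sum_{i=1}^d\Big(a_i\ln\frac{a_i}{b_i}-a_i+b_i\Big).
\]
A term with $a_i=0$ equals $b_i$, and a term with $a_i>0=b_i$ equals $\infty$. Every term is non-negative, and on distributions $D$ is the KL divergence. We also define the vector $h(a,b)$ and the squared Hellinger distance $H(a,b)$ by
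\[
h(a,b)_i:=\big(\sqrt{a_i}-\sqrt{b_i}\big)^2,\qquad H(a,b):=|h(a,b)|_1 .
\]
The following inequalities are elementary. They are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
Let $a,a',b,b',u,y\in\R^d_{\ge0}$.
\begin{enumerate}[(a)]
\item Each coordinate of $h(a,b)$ is jointly convex in $(a,b)$. Moreover, $h(a,b)\le2h(a,y)+2h(y,b)$ and $h(\min\{a,u\},\min\{b,u\})\le h(a,b)$.
\item $H(a,b)\le D(a\|b)\le\sum_i(a_i-b_i)^2/b_i$, where $0/0=0$.
\item $D(a+a'\|b+b')\le D(a\|b)+D(a'\|b')$.
\item If $a\le\Lambda b$ and $\Lambda\ge1$, then $D(a\|b)\le|a|_1\ln\Lambda+|b|_1$.
\item If $u\ge e^{L+1}b$ and $L>0$, then $|(a-u)^+|_1\le D(a\|b)/L$.
\item If $h(a,y)\le\Lambda b$ and $\Lambda\ge3$, then $D(a\|y+b)\le4\ln(4\Lambda)\,H(a,y)+|b|_1$.
\end{enumerate}
\end{lemma}

\begin{definition}[Boxes]
For $p,r\in\R^d_{\ge0}$, let $\bx(p,r):=\{a\in\R^d_{\ge0}:h(a,p)\le r\}$. This set is a product of intervals. To \emph{clip} a vector to it means to move each coordinate to the nearest point of its interval.
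\end{definition}

The next observation is immediate after taking square roots.

\begin{observation}\label{obs:box}
If $a,a'\in\bx(p,r)$, then $a\le2(p+r)$ and $h(a,a')\le4r$. Clipping a vector $y$ to $\bx(p,r)$ does not increase $h(a,y)$.
\end{observation}

\subsection{Definitions of Problems}

Let $X$ be a multiset of $n\ge k$ vectors with positive integer weights $w_x$, and let $W=\sum_x w_x$. A non-empty cluster $J\subseteq X$ has weight $w(J):=\sum_{x\in J}w_x$, centroid $\mu_J:=\sum_{x\in J}w_xx/w(J)$, and $\cost(J):=\sum_{x\in J}w_xD(x\|\mu_J)$.

\begin{definition}[KL $k$-Means]
Given $k$ and a weighted multiset $X$ of distributions, find a partition $(J_1,\dots,J_k)$ of $X$ that minimizes $\sum_c\cost(J_c)$. Empty parts cost $0$. We denote the minimum by $\opt$.
\end{definition}

\begin{definition}[Capacitated KL $k$-Means]
Here all weights are $1$, we are also given positive integers $U_1,\dots,U_k$ of sum at least $n$, and the partition must satisfy $|J_c|\le U_c$ for every $c\in[k]$.
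\end{definition}

Expanding the definition of $D$ gives the well-known identity (see \cite{BMDG})
\begin{equation}\label{eq:centroid}
\sum_{x\in J}w_xD(x\|q)=\cost(J)+w(J)\,D(\mu_J\|q)\qquad\text{for every }q\in\R^d_{\ge0}.
\end{equation}
So splitting a cluster never increases the cost, and we may assume that optimum clusters are non-empty. Also, given any vectors $q_1,\dots,q_k$, assigning each $x$ to a $q_c$ that minimizes $D(x\|q_c)$ yields a partition of cost at most $\sum_xw_x\min_cD(x\|q_c)$. In particular, our centers need not be distributions.

\subsection{$O(1)$-Approximation for the Hellinger Cost with $O(k)$ Centers}

Dai, Li and Peng obtain their initial solution by LP rounding. Since $H(a,b)$ is the squared Euclidean distance between $\sqrt a$ and $\sqrt b$, we can use a faster method.

\begin{theorem}[Aggarwal, Deshpande and Kannan \cite{ADK}]\label{thm:adk}
Given $n$ points in $\R^d$ with multiplicities, adaptive sampling selects at most $\lceil16(k+\sqrt k)\rceil\le32k$ of them in time $O(nkd)$. With probability at least $0.03$, the sum of squared distances to the selected points is at most $20$ times the optimum Euclidean $k$-means cost.
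\end{theorem}

We apply the theorem to the points $\sqrt x$ and let $S\subseteq X$ be the resulting set. For $x\in X$, let $s_x\in S$ minimize $H(x,s_x)$. Define
\[
V:=\sum_{x\in X}w_x\,h(x,s_x)\in\R^d_{\ge0},\qquad \Phi:=|V|_1 .
\]
By Lemma~\ref{lem:basic}(b), the Euclidean optimum is at most $\opt$. Hence $\Phi\le20\,\opt$ with probability at least $0.03$.

\section{FPT Time $(1+\epsilon)$-Approximation for KL $k$-Means}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. Fix a \emph{target} partition $(J_1,\dots,J_k)$ of $X$ into non-empty clusters, which the algorithm does not know. Let $Z\ge\opt$ be its cost, and let $W_c$ and $\mu_c$ be the weight and the centroid of $J_c$. We write $\E_c$ for the expectation over a point $x\in J_c$ drawn with probability $w_x/W_c$. The target is arbitrary until Section~\ref{sec:cost}, where we take it to be optimum.

We use the following parameters:
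\begin{gather*}
\Gamma:=1500,\qquad \gamma:=\frac{\epsilon}{16\Gamma k},\qquad \lambda:=\ln\frac{16}{\gamma},\qquad \eta:=\frac{\gamma}{16\lambda},\\
L:=\max\Big\{\frac{8\lambda}{\sqrt\epsilon},\ \frac{4(\ln(2k)+4)}{\epsilon}\Big\},\qquad M:=3e^{L+1},\qquad m:=\Big\lceil\frac{20M}{\eta^2}\Big\rceil .
\end{gather*}
Algorithm~\ref{alg:main} describes one trial, in which every guess is made uniformly at random. We run many independent trials and return the cheapest partition found.

\begin{algorithm}[h]
\caption{One Trial of the $(1+\epsilon)$-Approximation for KL $k$-Means}\label{alg:main}
\begin{algorithmic}[1]
\State compute $S$, $(s_x)_{x\in X}$, $V$ and $\Phi$ using Theorem~\ref{thm:adk}\label{st:S}
\For{every $c\in[k]$}
\State guess a pivot $p_c\in S$, and $\hat W_{c,s}\in\{0,1,2,4,\dots,2^{\lceil\log_2W\rceil}\}$ for every $s\in S$, not all $0$\label{st:guess}
\State $\hat W_c\gets\sum_{s\in S}\hat W_{c,s}$;\quad $r_c\gets\frac{4}{\hat W_c}\big(V+\sum_{s\in S}\hat W_{c,s}\,h(s,p_c)\big)$\label{st:radius}
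\State $u_c\gets M(p_c+r_c)$; define $\head_c(x):=\min\{x,u_c\}$ and $\tail_c(x):=(x-u_c)^+$\label{st:split}
\State draw a list $R_c$ of $m$ independent representatives from $\pi$ \Comment{$\pi$ is defined in Section~\ref{sec:sample}}\label{st:sample}
\State $y_c\gets\frac1m\sum_{x\in R_c}\head_c(x)$, clipped to $\bx(p_c,r_c)$\label{st:mean}
\State $q_c\gets y_c+2\gamma r_c$\label{st:smooth}
\EndFor
\For{every $c\in[k]$}
\State $J_c^+\gets\{x\in X: D(x\|q_c)\le2\min_{c'}D(x\|q_{c'})\}$;\quad $b_c\gets\frac{1}{k\hat W_c}\sum_{x\in J_c^+}w_x\,\tail_c(x)$\label{st:second}
\EndFor
\State \Return the partition that assigns each $x$ to a $c$ minimizing $D(x\|q_c+b_c)$\label{st:return}
\end{algorithmic}
\end{algorithm}

We assume that Step~\ref{st:S} succeeds, so that $\Phi\le20Z$, and go through the other steps in order.

\subsection{Steps~\ref{st:guess} and~\ref{st:radius} of Algorithm~\ref{alg:main}: Guessing Pivots and Radius Vectors}

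Let $W_{c,s}$ be the total weight of the points $x\in J_c$ with $s_x=s$. The guesses for $c$ are \emph{correct} if
\begin{itemize}
\item $p_c$ minimizes $H(p,\mu_c)$ over $p\in S$, and
\item $W_{c,s}\le\hat W_{c,s}\le2W_{c,s}$ for every $s\in S$.
\end{itemize}
Correct guesses exist, and we assume from now on that we made them. Then $W_c\le\hat W_c\le2W_c$. The next lemma says that $r_c$ bounds the spread of $J_c$ in every coordinate at once, and still has small total mass.

\begin{lemma}\label{lem:radius}
For every $c\in[k]$,
\[
\E_c\big[2h(x,s_x)+2h(s_x,p_c)\big]\le r_c\qquad\text{and}\qquad W_c|r_c|_1+\Phi\le\Gamma Z .
\]
Consequently, $\E_c[h(x,p_c)]\le r_c$ and $\mu_c\in\bx(p_c,r_c)$.
\end{lemma}

\begin{proof}
The expectation is at most $\frac{2}{W_c}\big(V+\sum_sW_{c,s}h(s,p_c)\big)$. This is at most $r_c$, because $W_{c,s}\le\hat W_{c,s}$ and $W_c\ge\hat W_c/2$.

For $x\in J_c$, Lemma~\ref{lem:basic}(a) and the choice of $p_c$ give
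\[
H(s_x,p_c)\le2H(s_x,\mu_c)+2H(\mu_c,p_c)\le4H(s_x,\mu_c)\le8H(s_x,x)+8H(x,\mu_c).
\]
Summing with weights and using $H\le D$, we get $\sum_sW_{c,s}H(s,p_c)\le8(\Phi+Z)$. Therefore
\[
W_c|r_c|_1+\Phi\le4\big(\Phi+16(\Phi+Z)\big)+\Phi=69\Phi+64Z\le1444Z .
\]
The two consequences follow from the relaxed triangle inequality and the convexity in Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Step~\ref{st:split} of Algorithm~\ref{alg:main}: Splitting Points into Heads and Tails}

Let $a_c:=\E_c[\head_c(x)]$ and $t_c:=\E_c[\tail_c(x)]$, so that $\mu_c=a_c+t_c$.

\begin{lemma}\label{lem:split}
For every $c\in[k]$, the following hold.
\begin{enumerate}[(a)]
\item $a_c\in\bx(p_c,r_c)$ and $t_c\le4r_c$.
\item For every $x\in X$, we have $|\tail_c(x)|_1\le D(x\|\mu_c)/L$ and $|\tail_c(x)|_1\le D(x\|q_c)/L$.
\end{enumerate}
In particular, $\sum_cW_c|t_c|_1\le Z/L$.
\end{lemma}

\begin{proof}
(a) Since $p_c\le u_c$, Lemma~\ref{lem:basic}(a) gives $h(\head_c(x),p_c)\le h(x,p_c)$. By convexity and Lemma~\ref{lem:radius}, $h(a_c,p_c)\le r_c$.

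If coordinate $i$ of $\tail_c(x)$ is positive, then $x_i>u_{c,i}\ge4p_{c,i}$, and so $h(x,p_c)_i\ge x_i/4$. Hence $\tail_c(x)\le4h(x,p_c)$. Taking expectations gives $t_c\le4r_c$.

(b) Both $\mu_c$ and $y_c$ lie in $\bx(p_c,r_c)$, and $2\gamma\le1$. By Observation~\ref{obs:box}, both $\mu_c$ and $q_c$ are at most $3(p_c+r_c)=e^{-(L+1)}u_c$. Now apply Lemma~\ref{lem:basic}(e).

The last claim follows by summing the first bound of (b) over $c$ and $x\in J_c$, with weights.
\end{proof}

\subsection{Steps~\ref{st:sample} and~\ref{st:mean} of Algorithm~\ref{alg:main}: Sampling Representatives}\label{sec:sample}

The distribution $\pi$ is defined on the disjoint union of $S$ and $X$. With probability $1/2$ it returns a uniformly random element of $S$. Otherwise it returns $x\in X$ with probability $w_xH(x,s_x)/\Phi$. If $\Phi=0$, it always returns a uniformly random element of $S$.

\begin{lemma}\label{lem:sample}
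With probability at least $\frac12(\eta/2)^{km}$ over the choice of $R_1,\dots,R_k$,
\begin{equation}\label{eq:good}
\sum_{c\in[k]}W_c\,H(a_c,y_c)\le4k\eta\Gamma Z .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in J_c$, define its \emph{proxy} $\tilde x$ to be $s_x\in S$ if $H(x,s_x)\le\eta\Phi/W_c$, and $x\in X$ otherwise. Let $\nu_c$ be the distribution of $\tilde x$ when $x\in J_c$ is drawn with probability $w_x/W_c$.

We claim that $\pi\ge(\eta/2)\nu_c$. If $x\in J_c$ is its own proxy, then $\Phi>0$ and $\pi(x)\ge\eta w_x/(2W_c)=(\eta/2)\nu_c(x)$. If $s\in S$, then $\pi(s)\ge1/(64k)\ge\eta/2$. This proves the claim. It therefore suffices to show that \eqref{eq:good} holds with probability at least $1/2$ when each $R_c$ is drawn from $\nu_c$ in place of $\pi$. We analyze that experiment.

Fix $c$. Let $\tilde a:=\E_c[\head_c(\tilde x)]$, and let $\hat y$ be the average in Step~\ref{st:mean} before clipping, so that $\E[\hat y]=\tilde a$. By Lemma~\ref{lem:basic}(a),
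\begin{equation}\label{eq:bias}
H(a_c,\tilde a)\le\E_c\big[H(\head_c(x),\head_c(\tilde x))\big]\le\E_c[H(x,\tilde x)]\le\eta\Phi/W_c .
\end{equation}
For either choice of proxy, $h(\head_c(\tilde x),p_c)\le h(\tilde x,p_c)\le2h(x,s_x)+2h(s_x,p_c)$. So Lemma~\ref{lem:radius} gives $\E_c[h(\head_c(\tilde x),p_c)]\le r_c$, and by convexity $\tilde a\in\bx(p_c,r_c)$.

Now fix a coordinate $i$. Write $p=p_{c,i}$, $r=r_{c,i}$ and $Y=\head_c(\tilde x)_i$. Both $Y$ and $p$ are at most $M(p+r)$, so
\[
\mathrm{Var}[\hat y_i]\le\frac{\E_c[(Y-p)^2]}{m}
=\frac{\E_c\big[(\sqrt Y+\sqrt p)^2(\sqrt Y-\sqrt p)^2\big]}{m}
\le\frac{4M(p+r)r}{m}\le\frac{\eta^2(p+r)r}{5}.
\]
There are two cases.
\begin{itemize}
\item If $p\le4r$, the variance is at most $\eta^2r^2$. Since $h(\hat y,\tilde a)_i\le|\hat y_i-\tilde a_i|$, we get $\E[h(\hat y,\tilde a)_i]\le\eta r$.
\item If $p>4r$, the variance is at most $\eta^2pr/4$, and $\tilde a_i\ge(\sqrt p-\sqrt r)^2\ge p/4$. Since $h(\hat y,\tilde a)_i\le(\hat y_i-\tilde a_i)^2/\tilde a_i$, we get $\E[h(\hat y,\tilde a)_i]\le\eta^2r\le\eta r$.
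\end{itemize}
Summing over $i$ gives $\E[H(\hat y,\tilde a)]\le\eta|r_c|_1$.

As $a_c\in\bx(p_c,r_c)$, clipping does not increase the distance to $a_c$. Together with \eqref{eq:bias} and Lemma~\ref{lem:radius}, this yields
\[
W_c\,\E[H(a_c,y_c)]\le2W_c\,H(a_c,\tilde a)+2W_c\,\E[H(\tilde a,\hat y)]\le2\eta\big(\Phi+W_c|r_c|_1\big)\le2\eta\Gamma Z .
\]
We finish by summing over $c$ and applying Markov's inequality.
\end{proof}

From now on we assume that \eqref{eq:good} holds.

\subsection{Step~\ref{st:smooth} of Algorithm~\ref{alg:main}: Smoothing Along the Radius Vector}

Define $\xi_c:=2\gamma|r_c|_1+4\lambda H(a_c,y_c)$. By Lemma~\ref{lem:radius} and \eqref{eq:good},
\begin{equation}\label{eq:xi}
\sum_cW_c\xi_c\le2\gamma k\Gamma Z+16\lambda k\eta\Gamma Z=3\gamma k\Gamma Z\le\frac\epsilon4Z .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $t',t'',b\in\R^d_{\ge0}$ with $t'+t''=t_c$. Then
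\[
D(\mu_c\|q_c+b)\le\xi_c+\lambda|t'|_1+D(t''\|b).
\]
\end{lemma}

\begin{proof}
We have $\mu_c=a_c+t'+t''$ and $q_c+b=(y_c+\gamma r_c)+\gamma r_c+b$. By Lemma~\ref{lem:basic}(c),
\[
D(\mu_c\|q_c+b)\le D(a_c\|y_c+\gamma r_c)+D(t'\|\gamma r_c)+D(t''\|b).
\]
Both $a_c$ and $y_c$ lie in $\bx(p_c,r_c)$, so $h(a_c,y_c)\le4r_c$. By Lemma~\ref{lem:basic}(f) with $\Lambda=4/\gamma$, the first term is at most $4\lambda H(a_c,y_c)+\gamma|r_c|_1$. By Lemma~\ref{lem:split}(a), $t'\le4r_c$. So Lemma~\ref{lem:basic}(d), with the same $\Lambda$, bounds the second term by $\lambda|t'|_1+\gamma|r_c|_1$.
\end{proof}

\begin{corollary}\label{cor:first}
$\displaystyle\sum_{c}\sum_{x\in J_c}w_xD(x\|q_c)\le\Big(1+\frac\epsilon4+\frac\lambda L\Big)Z$.
\end{corollary}

\begin{proof}
By \eqref{eq:centroid}, the left side is $Z+\sum_cW_cD(\mu_c\|q_c)$. Apply Lemma~\ref{lem:smooth} with $t'=t_c$ and $t''=b=0$, and then use \eqref{eq:xi} and Lemma~\ref{lem:split}.
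\end{proof}

So far we have used neither the optimality of the target nor the value of $L>0$.

\subsection{Analysis of Cost}\label{sec:cost}

Now let the target be optimum, so that $Z=\opt$. We analyze Steps~\ref{st:second} and~\ref{st:return}. Split $t_c=t_c'+t_c''$, where
\[
t_c':=\frac1{W_c}\sum_{x\in J_c\setminus J_c^+}w_x\,\tail_c(x),\qquad
t_c'':=\frac1{W_c}\sum_{x\in J_c\cap J_c^+}w_x\,\tail_c(x).
\]
Since $\hat W_c\le2W_c$, we have $t_c''\le2k\,b_c$. Thus $b_c$ covers $t_c''$ at a price of only $\ln(2k)$ per unit of mass. The next lemma shows that $t'_c$ and $b_c$ are both small.

\begin{lemma}\label{lem:second}
$\sum_cW_c|t_c'|_1\le2\sqrt\epsilon\,\opt/L$ and $\sum_cW_c|b_c|_1\le4\,\opt/L$.
\end{lemma}

\begin{proof}
Let $\ell_x:=\min_cD(x\|q_c)$. Our choice of $L$ gives $\epsilon/4+\lambda/L\le\sqrt\epsilon$. So by \eqref{eq:centroid} and Corollary~\ref{cor:first},
\begin{equation}\label{eq:sandwich}
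\opt\le\sum_{x\in X}w_x\ell_x\le\sum_c\sum_{x\in J_c}w_xD(x\|q_c)\le(1+\sqrt\epsilon)\,\opt .
\end{equation}
If $x\notin J_c^+$, then $D(x\|q_c)>2\ell_x$, and hence $D(x\|q_c)\le2(D(x\|q_c)-\ell_x)$. By Lemma~\ref{lem:split}(b) and \eqref{eq:sandwich},
\[
\sum_cW_c|t_c'|_1\le\frac2L\sum_c\sum_{x\in J_c}w_x\big(D(x\|q_c)-\ell_x\big)\le\frac{2\sqrt\epsilon\,\opt}{L}.
\]
If $x\in J_c^+$, then Lemma~\ref{lem:split}(b) gives $|\tail_c(x)|_1\le2\ell_x/L$. Using $W_c\le\hat W_c$ and \eqref{eq:sandwich}, we obtain $W_c|b_c|_1\le\frac{2}{kL}\sum_{x\in X}w_x\ell_x\le\frac{4\,\opt}{kL}$ for each $c$.
\end{proof}

By Lemma~\ref{lem:basic}(d), $D(t_c''\|b_c)\le|t_c|_1\ln(2k)+|b_c|_1$. Combining this with Lemma~\ref{lem:smooth}, \eqref{eq:xi}, Lemma~\ref{lem:split} and Lemma~\ref{lem:second}, we get
\[
\sum_cW_c\,D(\mu_c\|q_c+b_c)\le\Big(\frac\epsilon4+\frac{2\lambda\sqrt\epsilon}{L}+\frac{\ln(2k)+4}{L}\Big)\opt\le\frac{3\epsilon}{4}\,\opt .
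\]
By \eqref{eq:centroid}, serving each $J_c$ from $q_c+b_c$ costs at most $(1+\epsilon)\opt$. The partition returned in Step~\ref{st:return} costs no more than that.

\subsection{Analysis of Runtime}\label{sec:time}

Step~\ref{st:S} succeeds with probability at least $0.03$. Over all $c$, Step~\ref{st:guess} has at most $(32k)^k(\log_2W+3)^{32k^2}$ outcomes, and at least one of them is correct. Given correct guesses, \eqref{eq:good} holds with probability at least $\frac12(\eta/2)^{km}$. Hence
\[
O\Big((32k)^k\,(\log_2W+3)^{32k^2}\,(2/\eta)^{km}\Big)
\]
trials suffice. A trial, including the evaluation of its partition, takes time $\poly(k,m)\cdot nd$.

We have $\lambda=O(\log k+\log(1/\epsilon))$ and $\log(1/\epsilon)=O(1/\sqrt\epsilon)$. Since $k\ge2$, it follows that $L=O(\epsilon^{-1}\log k)$ and $m=k^{O(1/\epsilon)}$. This gives the weighted bound in Theorem~\ref{thm:main}.

For unit weights, $W=n$. With $z=\log_2(\log_2n+3)$ we have $32k^2z\le256k^4+z^2$, and so $(\log_2n+3)^{32k^2}\le2^{256k^4}\cdot n^{o(1)}$. This completes the proof of Theorem~\ref{thm:main}.

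\section{Hardness of $O(1)$-Approximation in Polynomial Time}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We reduce from Dominating Set in graphs of bounded degree.

\begin{theorem}[Chleb\'ik and Chleb\'ikov\'a \cite{CC}, building on Trevisan \cite{Tre}]\label{thm:ds}
For every constant $\beta$ there is a constant $\Delta$ such that it is NP-hard to approximate Minimum Dominating Set within a factor $\beta$ in graphs of maximum degree less than $\Delta$.
\end{theorem}

\subsection{Useful Tools for Reductions}\label{sec:tools}

The cost of a partition is a sum of non-negative terms, one for each cluster $J$ and coordinate $i$. With $\sigma=\sum_{x\in J}w_xx_i$, that term equals
\begin{equation}\label{eq:coord}
\sum_{x\in J}w_xx_i\ln x_i-\sigma\ln\sigma+\sigma\ln w(J).
\end{equation}
If $x$ is the only point of $J$ with $x_i>0$, this simplifies to
\begin{equation}\label{eq:private}
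w_xx_i\,\ln\frac{w(J)}{w_x}.
\end{equation}

Our reductions produce weighted non-negative vectors. The next lemma turns them into distributions.

\begin{lemma}\label{lem:normalize}
Suppose $|x|_1\le A$ for all $x\in X$, where $A\ge1$, and let $\theta=1/(2WA^2)$. Replace each $x$ by the distribution $(\theta x,\,1-\theta|x|_1)$. A partition of cost $Z$ then has new cost in $[\theta Z,\theta(Z+1)]$.
\end{lemma}

\begin{proof}
The old coordinates contribute exactly $\theta Z$. In the new coordinate, all points and centroids lie in $[1-\theta A,1]\subseteq[1/2,1]$. By Lemma~\ref{lem:basic}(b), it contributes at most $2W\theta^2A^2=\theta$.
\end{proof}

All our weights will be polynomially bounded, so we can replace a point of weight $w$ by $w$ copies. This does not change the optimum. Indeed, by \eqref{eq:centroid}, sending all copies of each point to the same best centroid does not increase the cost of a partition.

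\subsection{The Reduction}

Fix $\alpha\ge1$, and let $\Delta$ be the integer given by Theorem~\ref{thm:ds} for $\beta=8\alpha+1$. Define the constants
\[
f:=\Delta(\Delta+3),\qquad Q:=4\alpha f,\qquad R:=\lceil e^{6Q\Delta}\rceil .
\]
Let $G$ be a graph on $N$ vertices with maximum degree less than $\Delta$. Let $C_v$ be the closed neighborhood of vertex $v$, and let $K$ be the minimum size of a dominating set. Then $|C_v|\le\Delta$ and $N/\Delta\le K\le N$. We may assume that $N$ is sufficiently large in terms of the constants above. Put
\[
L_1:=2\lceil\log_2N\rceil,\qquad L_2:=RL_1,\qquad L_3:=RL_2,\qquad B_j:=2^{L_j}\quad(j=1,2,3).
\]
The numbers $B_j$ are polynomial in $N$.

Each vertex $v$ has five coordinates, with unit vectors $\mathbf e_v,\mathbf m_v,\mathbf z^0_v,\mathbf z^1_v,\mathbf z^2_v$. Let $p_v:=\mathbf m_v+\sum_{u\in C_v}\mathbf e_u$. We create four points for each $v$:
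\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
point & weight & vector\\\hline
client $v$ & $1$ & $\mathbf e_v+\frac{1}{L_1}\mathbf z^0_v$\\
light point of $v$ & $B_1$ & $p_v+\frac{1}{B_1L_2}\mathbf z^1_v$\\
middle point of $v$ & $B_2$ & $p_v+\frac{f}{B_2L_3}\mathbf z^2_v$\\
heavy point of $v$ & $B_3$ & $p_v$
\end{tabular}
\end{center}
The last three points form the \emph{gadget} of $v$. We set $k:=2N$.

Each $\mathbf z$-coordinate is used by exactly one point, and we call the cost in that coordinate the \emph{toll} of the point. By \eqref{eq:private}, the tolls of a client, a light point and a middle point in a cluster $J$ are, respectively,
\begin{equation}\label{eq:tolls}
\frac{\ln w(J)}{L_1},\qquad\frac{\ln(w(J)/B_1)}{L_2},\qquad\frac{f\ln(w(J)/B_2)}{L_3}.
\end{equation}

\subsection{Analysis of Cost}

\begin{lemma}\label{lem:complete}
There is a partition into $k$ clusters of cost at most $2fK$.
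\end{lemma}

\begin{proof}
Take a dominating set $T$ of size $K$, and assign each client $u$ to some $v\in T$ with $u\in C_v$. We form two clusters for each vertex $v$.
\begin{itemize}
\item If $v\in T$, one cluster holds the light point and the clients assigned to $v$. The other holds the middle and heavy points.
\item If $v\notin T$, one cluster holds the light and middle points. The other holds the heavy point.
\end{itemize}
By \eqref{eq:centroid}, we may bound the cost in the $\mathbf e$- and $\mathbf m$-coordinates by using $p_v$ as the center of both clusters. Gadget points then pay nothing in these coordinates, and a client pays $|C_v|\le\Delta$.

By \eqref{eq:tolls}, a client has toll at most $\ln(B_1+\Delta)/L_1\le1$, and a light point has toll at most $\ln(2B_2/B_1)/L_2\le1$. The middle point of $v$ has toll at most $f\ln2/L_3\le1$ if $v\notin T$, and at most $f\ln(2B_3/B_2)/L_3\le f$ if $v\in T$. The total cost is at most $(\Delta+3)N+fK$. This is at most $2fK$, because $N\le\Delta K$.
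\end{proof}

\begin{lemma}\label{lem:sound}
From a partition into at most $k$ clusters of cost at most $QK$, we can compute in polynomial time a dominating set of size at most $(8\alpha+1)K$.
\end{lemma}

\begin{proof}
The cost is at most $QN$. We first show that no cluster meets two gadgets. Points $x,x'$ of different gadgets have $H(x,x')\ge2$, because of the $\mathbf m$-coordinates. A cluster with centroid $\mu$ that contains both would cost at least
\[
B_1\big(H(x,\mu)+H(x',\mu)\big)\ge B_1H(x,x')/2\ge N^2>QN .
\]

Let $n_j$ be the number of gadgets that meet exactly $j$ clusters, for $j=1,2,3$. Let $n_0$ be the number of non-empty clusters that contain only clients. There are $2N-n_1+n_3+n_0\le2N$ non-empty clusters, so $n_0+n_3\le n_1$. If a gadget lies in a single cluster, its light point has toll at least $\ln(B_3/B_1)/L_2=(R-1/R)\ln2\ge R/2$. Hence
\begin{equation}\label{eq:few}
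n_0+n_3\le n_1\le2QN/R .
\end{equation}

Say that $v$ \emph{serves} client $u$ if $u\in C_v$ and the only gadget point in the cluster of $u$ is the light point of $v$. Let $J$ be the cluster of a client $u$ that is not served. One of the following holds.
\begin{enumerate}[(1)]
\item $J$ contains only clients and $|J|\le\sqrt R$.
\item $J$ contains only clients and $|J|>\sqrt R$. By \eqref{eq:private}, $J$ pays at least $\frac12\ln R$ in coordinate $\mathbf e_u$.
\item $J$ meets the gadget of a vertex $v$ with $u\notin C_v$. By \eqref{eq:private}, $J$ pays at least $\ln B_1\ge\frac12\ln R$ in coordinate $\mathbf e_u$.
\item $J$ contains a middle or heavy point. Then $u$ has toll at least $(\ln B_2)/L_1=R\ln2\ge\frac12\ln R$.
\end{enumerate}
By \eqref{eq:few}, case (1) applies to at most $2QN/\sqrt R$ clients. In cases (2)--(4), different clients are charged in different coordinates. So these cases apply to at most $2QN/\ln R$ clients.

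Now suppose that $v$ serves some client. Either its gadget meets three clusters, or its middle and heavy points share a cluster. In the latter case the middle point has toll at least $f\ln(B_3/B_2)/L_3=f(1-1/R)\ln2\ge f/2$. Thus at most $n_3+2QK/f=n_3+8\alpha K$ vertices serve a client.

These vertices, together with the vertices whose clients are not served, dominate $G$. Their number is at most
\[
8\alpha K+2QN\Big(\frac1R+\frac1{\sqrt R}+\frac1{\ln R}\Big)\le8\alpha K+\frac{6QN}{\ln R}\le8\alpha K+\frac N\Delta\le(8\alpha+1)K.\qedhere
\]
\end{proof}

\subsection{Wrapping Up}

Apply Lemma~\ref{lem:normalize}, replace weights by copies, and measure costs in units of $\theta$. The result is an unweighted KL $k$-means instance with rational entries and polynomial size. By Lemma~\ref{lem:complete}, its optimum is at most $2fK+1\le3fK$, so an $\alpha$-approximation has cost at most $3\alpha fK$.

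We gather the copies of each point as in Section~\ref{sec:tools}. Evaluating the logarithms to polynomially many bits, we lose at most $1$ in this step. The resulting partition of the weighted points has cost at most $4\alpha fK=QK$. Lemma~\ref{lem:sound} then gives an $(8\alpha+1)$-approximate dominating set, and Theorem~\ref{thm:ds} implies $\mathrm{P}=\mathrm{NP}$. This proves Theorem~\ref{thm:hard}.

\section{Doubly Exponential Lower Bound for Fixed $k$}\label{sec:eth}

In this section we prove Theorem~\ref{thm:eth}. By the sparsification lemma \cite{IPZ}, the Exponential Time Hypothesis implies that satisfiability of 3-CNF formulas with $s$ clauses cannot be decided in time $2^{o(s)}$. A \emph{multiway cut} is a partition of the vertices of a graph that has exactly one terminal in each part. Its \emph{size} is the number of edges between different parts.

\begin{theorem}[\cite{DJPSY,Has}]\label{thm:mwc}
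There are a constant $\delta>0$ and a polynomial-time reduction that maps a 3-CNF formula to a loopless multigraph with $N$ edges and three terminals, together with a number $K\le N$, such that the following holds. If the formula is satisfiable, some multiway cut has size at most $K$. Otherwise, every multiway cut has size at least $K+\delta N$.
\end{theorem}

This is the reduction of Dahlhaus et al.\ \cite{DJPSY} from Max-Cut, which replaces each edge by a fixed gadget, applied to the gap instances of H{\aa}stad \cite{Has}. The integer edge weights of the gadget are written as parallel edges.

\subsection{The Reduction}

Delete all isolated non-terminals, so that at most $2N$ non-terminals remain. Add $k-3$ isolated terminals, which does not change the minimum size of a multiway cut. We may assume that $N$ is sufficiently large in terms of $k$ and $\delta$. Let $B:=N^4$.

There is one coordinate for each edge, and one coordinate $\mathbf m_v$ for each terminal $v$. Let $\chi_v$ be the indicator vector of the edges incident to $v$. A non-terminal $v$ becomes the point $\chi_v$ with weight $1$. A terminal $v$ becomes the point $(\chi_v+N^2\mathbf m_v)/B$ with weight $B$.

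\subsection{Analysis of Cost}

Let $\tau_e\in\{0,1,2\}$ be the number of terminal endpoints of edge $e$, and let $Z_0:=\sum_e(2-\tau_e)\ln B-2N\ln2$.

\begin{lemma}\label{lem:mwc}
A partition into $k$ clusters that puts two terminals together costs at least $N^2\ln2$. Any other partition into $k$ clusters is a multiway cut. If its size is $\kappa$, then its cost lies between $Z_0+2\kappa\ln2$ and $Z_0+2\kappa\ln2+1$.
\end{lemma}

\begin{proof}
If terminal $v$ is in cluster $J$, then by \eqref{eq:private} coordinate $\mathbf m_v$ costs $N^2\ln(w(J)/B)$. This proves the first claim.

In a multiway cut, every cluster $J$ has $0\le\ln w(J)-\ln B\le2N/B$. So the $\mathbf m$-coordinates cost at most $2k/N$ in total. In the coordinate of an edge $e$, each endpoint has weighted mass $1$. Summed over the clusters, the three terms of \eqref{eq:coord} are as follows:
\begin{itemize}
\item the first is $-\tau_e\ln B$;
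\item the second is $0$ if $e$ is cut, and $-2\ln2$ otherwise;
\item the third lies between $2\ln B$ and $2\ln B+4N/B$.
\end{itemize}
The lemma follows by summing over $e$, since $2k/N+4N^2/B\le1$.
\end{proof}

\subsection{Wrapping Up}

Apply Lemma~\ref{lem:normalize}, replace weights by copies, and measure costs in units of $\theta$. Let $Z_1:=Z_0+2K\ln2+2$, and note that $Z_1\le9N\ln N$. If the formula is satisfiable, the optimum is at most $Z_1$. Otherwise it is at least
\[
\min\{N^2\ln2,\ Z_1-2+2\delta N\ln2\}\ge Z_1+\delta N .
\]
For $\epsilon:=\delta/(18\ln N)$ we have $(1+\epsilon)Z_1\le Z_1+\delta N/2$. So the cost of a $(1+\epsilon)$-approximate partition, evaluated to within an additive $1$, decides satisfiability.

Both $n$ and $d$ are polynomial in $N$, and $N$ is polynomial in $s$. A running time of $2^{2^{o(1/\epsilon)}}\poly(n,d)$ is therefore $2^{N^{o(1)}}=2^{o(s)}$. This proves Theorem~\ref{thm:eth}.

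\begin{thebibliography}{99}
\small
\bibitem{AB} M.~R. Ackermann and J.~Bl\"omer. Coresets and approximate clustering for Bregman divergences. In \emph{SODA}, 2009.
\bibitem{ABSch} M.~R. Ackermann, J.~Bl\"omer, and C.~Scholz. Hardness and non-approximability of Bregman clustering problems. \emph{Electronic Colloquium on Computational Complexity}, 2011.
\bibitem{ABS} M.~R. Ackermann, J.~Bl\"omer, and C.~Sohler. Clustering for metric and nonmetric distance measures. \emph{ACM Transactions on Algorithms}, 6(4), 2010. Preliminary version in \emph{SODA} 2008.
\bibitem{ADK} A.~Aggarwal, A.~Deshpande, and R.~Kannan. Adaptive sampling for $k$-means clustering. In \emph{APPROX-RANDOM}, 2009.
\bibitem{BMDG} A.~Banerjee, S.~Merugu, I.~S. Dhillon, and J.~Ghosh. Clustering with Bregman divergences. \emph{Journal of Machine Learning Research}, 6, 2005.
\bibitem{BJK} A.~Bhattacharya, R.~Jaiswal, and A.~Kumar. Faster algorithms for the constrained $k$-means problem. \emph{Theory of Computing Systems}, 62(1), 2018.
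\bibitem{CM} K.~Chaudhuri and A.~McGregor. Finding metric structure in information theoretic clustering. In \emph{COLT}, 2008.
\bibitem{CC} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Approximation hardness of dominating set problems in bounded degree graphs. \emph{Information and Computation}, 206(11), 2008.
\bibitem{CL} F.~Cicalese and E.~Laber. Information theoretical clustering is hard to approximate. \emph{IEEE Transactions on Information Theory}, 67(1), 2021.
\bibitem{CLM} F.~Cicalese, E.~Laber, and L.~Murtinho. New results on information theoretic clustering. In \emph{ICML}, 2019.
\bibitem{DJPSY} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM Journal on Computing}, 23(4), 1994.
\bibitem{DLP} H.~Dai, S.~Li, and S.~Peng. On tight FPT time approximation algorithms for $k$-clustering problems. In \emph{ICALP}, 2026. arXiv:2512.04614.
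\bibitem{DMK} I.~S. Dhillon, S.~Mallela, and R.~Kumar. A divisive information-theoretic feature clustering algorithm for text classification. \emph{Journal of Machine Learning Research}, 3, 2003.
\bibitem{DX} H.~Ding and J.~Xu. A unified framework for clustering constrained data without locality property. In \emph{SODA}, 2015.
\bibitem{Has} J.~H{\aa}stad. Some optimal inapproximability results. \emph{Journal of the ACM}, 48(4), 2001.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4), 2001.
\bibitem{IKI} M.~Inaba, N.~Katoh, and H.~Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. In \emph{SoCG}, 1994.
\bibitem{KSS} A.~Kumar, Y.~Sabharwal, and S.~Sen. Linear-time approximation schemes for clustering problems in any dimensions. \emph{Journal of the ACM}, 57(2), 2010.
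\bibitem{KY} B.~M. Kurkoski and H.~Yagi. Quantization of binary-input discrete memoryless channels. \emph{IEEE Transactions on Information Theory}, 60(8), 2014.
\bibitem{LMP} E.~Laber, M.~Molinaro, and F.~Mello Pereira. Binary partitions with approximate minimum impurity. In \emph{ICML}, 2018.
\bibitem{LBK} M.~Lucic, O.~Bachem, and A.~Krause. Strong coresets for hard and soft Bregman clustering with applications to exponential family mixtures. In \emph{AISTATS}, 2016.
\bibitem{PTL} F.~Pereira, N.~Tishby, and L.~Lee. Distributional clustering of English words. In \emph{ACL}, 1993.
\bibitem{Tre} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. In \emph{STOC}, 2001.
\bibitem{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Annals of Statistics}, 27(5), 1999.
\end{thebibliography}

\appendix

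\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Every statement holds coordinate by coordinate, so we may take $d=1$. Where an expression below divides by zero, the claim follows directly from our conventions for $D$.

(a) We have $h(a,b)=a+b-2\sqrt{ab}$, and $\sqrt{ab}$ is jointly concave. The second claim is $(s+t)^2\le2s^2+2t^2$. The third holds because $z\mapsto\min\{z,\sqrt u\}$ is $1$-Lipschitz.

(b) We use $\ln z\le z-1$ twice. First, $a\ln(a/b)=-2a\ln\sqrt{b/a}\ge2a-2\sqrt{ab}$, which gives the lower bound. Second, $a\ln(a/b)\le a^2/b-a$, which gives the upper bound.

(c) The linear terms on the two sides agree, and what remains is the log-sum inequality.

(d) Bound $a\ln(a/b)$ by $a\ln\Lambda$, and drop the term $-a$.

(e) If $a\le u$, the left side is $0$. Otherwise $\ln(a/b)\ge L+1$, so $D(a\|b)\ge La\ge L(a-u)$.

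(f) Suppose first that $a\le4y$. By (c) and (b),
\[
D(a\|y+b)\le D(a\|y)+D(0\|b)\le\frac{(\sqrt a+\sqrt y)^2}{y}\,h(a,y)+b\le9h(a,y)+b .
\]
This suffices, since $9\le4\ln12\le4\ln(4\Lambda)$. Now suppose that $a>4y$. Then $a\le4h(a,y)\le4\Lambda b$, and therefore
\[
D(a\|y+b)=a\ln\frac{a}{y+b}-a+y+b\le a\ln(4\Lambda)+b\le4\ln(4\Lambda)\,h(a,y)+b .\qedhere
\]
\end{proof}

\section{$(1+\epsilon)$-Approximation for Capacitated KL $k$-Means}

We prove Theorem~\ref{thm:cap}. Let the target of Section~\ref{sec:alg} be an optimum capacitated partition, and let $Z$ be its cost. We may take its parts to be non-empty. Indeed, all capacities are positive, and moving one point from a part of size at least two into an empty part does not increase the cost.

Set $L:=2\lambda/\epsilon$, and define $M$ and $m$ from $L$ as before. In each trial, run Algorithm~\ref{alg:main} until Step~\ref{st:smooth} has produced $q_1,\dots,q_k$. Then use a minimum-cost flow to assign the points to these centers, with costs $D(x\|q_c)$ and with at most $U_c$ points assigned to $q_c$. Pairs of infinite cost are forbidden, and a trial with no feasible assignment is discarded.

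Corollary~\ref{cor:first} holds for every target and every $L>0$. In a successful trial, the target is therefore a feasible assignment of cost at most $(1+\epsilon/4+\epsilon/2)Z$. By \eqref{eq:centroid}, the partition given by the flow costs no more than this.

Now $m=(k/\epsilon)^{O(1/\epsilon)}$, so the count of trials in Section~\ref{sec:time} gives a running time of $2^{(k/\epsilon)^{O(1/\epsilon)}}\cdot\poly(n,d)$.

\end{document}
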